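# The Exact Approximation Ratio of Anonymous Pricing for MHR and λ-Regular Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case ratio between the revenue of an optimal auction and that of a single posted price, for every number $n\ge2$ of i.i.d. bidders and every class of $\lambda$-regular distributions, $\lambda\in[0,1]$. The worst instance is a shifted generalized Pareto distribution, and we identify the shift. For $\lambda\ge\lambda^*\approx0.494$ the ratio is
$$\Big[1-\Big(1-\prod_{k=2}^n(1-\lambda/k)^{1/\lambda}\Big)^n\Big]^{-1},$$
which increases with $n$. For $\lambda<\lambda^*$ the worst market has finite size. For Monotone Hazard Rate (MHR) distributions the ratio is $1+(\ln\ln\ln n+\gamma-1+o(1))/\ln n$. We also find the exact rate of convergence for every $\lambda>0$, and show that one fixed distribution attains the limiting ratio along a sequence of market sizes. These results address the three open questions of Giannakopoulos, Poças and Zhu.

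## 1 Introduction

A seller has one item and $n$ potential buyers, whose values are drawn independently from a known distribution. If the distribution is regular, the best she can do is to run a second-price auction with a reserve [Mye81]. In practice she will often do something simpler: announce one price and sell to anybody who accepts it. This is called *anonymous pricing*.

How much revenue does the simpler mechanism lose? The answer depends on the size of the market and on the tail of the distribution. The tail is conveniently measured by $\lambda$-regularity, which ranges from MHR distributions at $\lambda=0$ to all regular distributions at $\lambda=1$. Write $\mathrm{APX}(n,\lambda)$ for the worst-case ratio of the two revenues. In this paper we compute this quantity for all values of both parameters.

### 1.1 Related Work

Our starting point is the work of Giannakopoulos, Poças and Zhu [GPZ21]. For MHR distributions they prove $\mathrm{APX}(n,0)=1+O(\ln\ln n/\ln n)$, with an explicit bound that is tight up to an exponentially small term, and a global bound of $1.354$. For $\lambda>0$ they compute $\lim_n\mathrm{APX}(n,\lambda)$ and give upper and lower bounds for finite $n$. These bounds do not meet: for example, they place $\mathrm{APX}(5,0.2)$ between $1.17$ and $1.36$. The paper closes by asking for the supremum over $n$, for the worst asymptotic ratio of a distribution that does not depend on $n$, and for the rate of convergence when $\lambda>0$.

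Jin, Li and Qi [JLQ19] answered the first question for $\lambda=0$. They showed that the supremum is about $1.27$ and that the worst distribution is of exponential type. The other endpoint, $\lambda=1$, is also understood, with supremum $e/(e-1)$ [CHMS10, DFK16]. Braun, Buttkus and Kesselheim [BBK21] showed that static prices lose a $\Theta(\ln\ln\ln n/\ln n)$ fraction of the *welfare* under MHR, and their analysis also compares revenue with that of VCG. The triple logarithm in our MHR bound thus first appears in their work.

Blumrosen and Holenstein [BH08] study a fixed distribution as $n\to\infty$. In this regime Correa, Pizarro and Verdugo [CPV21], and the same authors with Livanos [CLPV25], prove a tight guarantee of $0.712\approx1/1.40$ under an extreme value condition.

The notion of $\lambda$-regularity is from Schweizer and Szech [SS19]. Generalized Pareto distributions are familiar extremal instances for these classes; see, e.g., [ABB23]. For non-identical regular bidders the tight ratio of anonymous pricing is $2.62$ [JLQTX19].

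### 1.2 Our Results

Our main result (Theorem 1) gives $\mathrm{APX}(n,\lambda)$ exactly, together with a worst distribution. Two explicit inequalities decide between three cases. In the first the ratio has a closed form. In the other two it is given by the unique root of one equation. In the example above, the value is $1.2758$ to four decimals.

For MHR distributions (Theorem 2) we show that the exponential distribution is exactly the worst case for every $n\ge15$, and that
$$\mathrm{APX}(n,0)=1+\frac{\ln\ln\ln n+\gamma-1+o(1)}{\ln n}.$$
This replaces the $O(\ln\ln n/\ln n)$ estimate of [GPZ21] by the sharp one. The global constant $1.27$ is due to [JLQ19] and is not improved.

For $\lambda>0$ the behaviour changes at the constant $\lambda^*$ of [GPZ21]. For $\lambda\ge\lambda^*$ the closed form holds for all $n$, and the ratio increases to its limit at rate $1/n$ (Theorem 3). For $\lambda<\lambda^*$ the ratio approaches its limit from above at rate $n^{-\lambda}$, so its supremum is attained at a finite $n$ (Theorem 4). We obtain the leading constant in both cases.

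Finally, we consider distributions that do not depend on $n$ (Theorem 5). Their worst limit superior equals $\lim_n\mathrm{APX}(n,\lambda)$. For regular distributions this closes the gap between $1.40$ and $e/(e-1)$ in favour of the upper bound. The smaller constant turns out to be the worst limit *inferior*, without any extreme value condition.

#### 1.2.1 Techniques

A $\lambda$-regular value is a concave function of a generalized Pareto variable. The constraint that no price earns more than $1$ bounds this function by a convex one. A line fits between the two, which leaves a one-parameter family of instances.

The main difficulty is to maximize a ratio of two convex functions over this family. We expand both revenues as power series in the probability of sale. A theorem of Kaluza [Kal28] fixes the signs of the coefficients. An argument in the style of Descartes' rule of signs then shows that every critical point is the global maximum.

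We also use the Jensen step of [GPZ21], but apply it to the payment *conditional on a sale*. This removes their additive error term.

## 2 Model and Notation

There are $n\ge2$ bidders with i.i.d. values from a continuous distribution $F$, with density $f$ on an interval of $[0,\infty)$. We write $X_{k:n}$ for the $k$-th lowest of $n$ draws. The *quantile* of a value $x$ is $1-F(x)$. A price with quantile $q$ sells with probability
$$A(q)=1-(1-q)^n .$$

Let $\mathrm{Price}(F,n)=\sup_x x(1-F(x)^n)$. For regular $F$, the optimal revenue $\mathrm{Myerson}(F,n)$ is the supremum, over all reserves, of the revenue of a second-price auction [Mye81]. We set $\mathrm{APX}(F,n)=\mathrm{Myerson}(F,n)/\mathrm{Price}(F,n)$.

As usual, $H_n$ is the $n$-th harmonic number and $\gamma$ is Euler's constant. At $\lambda=0$, expressions with $\lambda$ in a denominator are read as limits.

### 2.1 λ-Regular Distributions

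For $\lambda\in[0,1]$, the distribution $F$ is *$\lambda$-regular* if $\lambda x-(1-F(x))/f(x)$ is nondecreasing. Let $\mathcal D_\lambda$ be the class of such distributions. These classes grow with $\lambda$. We study
$$\mathrm{APX}(n,\lambda)=\sup_{F\in\mathcal D_\lambda}\mathrm{APX}(F,n).$$

Put $\theta(q)=(q^{-\lambda}-1)/\lambda$, which is $\ln(1/q)$ for $\lambda=0$. Then $\lambda$-regularity is equivalent to convexity of $\theta(1-F(x))$ [SS19, Proposition 1]. Inverting, $F\in\mathcal D_\lambda$ exactly when its value at quantile $q$ is $\psi(\theta(q))$ for a continuous, strictly increasing, concave $\psi:[0,\infty)\to[0,\infty)$.

Thus $F$ is the law of $\psi(T)$, where $T=\theta(U)$ and $U$ is uniform on $(0,1)$. The variable $T$ is generalized Pareto, and is exponential when $\lambda=0$. For $s\ge0$, let $G_s\in\mathcal D_\lambda$ be the law of $s+T$. The rescaled Pareto instances of [GPZ21] correspond to $s\ge1/\lambda$. We will need the smaller shifts too.

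## 3 Preliminaries

### 3.1 Revenue and the Probability of Sale

Consider bidders distributed as $T$. For $y\in(0,1]$, let $p(y)=\theta(A^{-1}(y))$ be the price that sells with probability $y$. Its inverse is $S(t)=\Pr[T_{n:n}\ge t]$.

Let $W_y$ be the payment in the second-price auction with reserve $p(y)$, conditional on a sale. If $F$ is the law of $\psi(T)$, then
$$\mathrm{Price}(F,n)=\sup_y\,y\,\psi(p(y)),\qquad \mathrm{Myerson}(F,n)=\sup_y\,y\,\mathbb E\,\psi(W_y).\tag{1}$$

Let $m(y)=\mathbb E W_y$. The virtual value of $T$ is $(1-\lambda)T-1$, so for $\lambda<1$ Myerson's identity gives
$$m(y)=\frac1y\int_0^y\big((1-\lambda)p(x)-1\big)\,dx.\tag{2}$$
For $\lambda=1$, the variable $1+T$ has the equal-revenue distribution, and $m(y)=n/y-1$. In both cases $m$ is decreasing.

Let $w(y)$ be the quantile of $m(y)$, so that $\theta(w(y))=m(y)$. The usual beta integral for $\tau_n:=m(1)=\mathbb E T_{n-1:n}$ gives
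$$q_n:=w(1)=\prod_{k=2}^n\Big(1-\frac\lambda k\Big)^{1/\lambda}=\Big(\frac{\Gamma(n+1-\lambda)}{n!\,\Gamma(2-\lambda)}\Big)^{1/\lambda}.\tag{3}$$
For $\lambda=0$ this means $\tau_n=H_n-1$ and $q_n=e^{1-H_n}$.

Define
$$\rho(y)=\frac{y}{A(w(y))}=\frac{y}{S(m(y))}.$$
Jensen's inequality and (1) give
$$y\,\mathbb E\,\psi(W_y)\le y\,\psi(m(y))\le\rho(y)\,\mathrm{Price}(F,n).\tag{4}$$

We will also use the functions
$$\kappa(q)=\frac{A(q)}{qA'(q)}=\frac1n\sum_{j=0}^{n-1}(1-q)^{-j},\qquad \sigma(q)=q^{-\lambda}\kappa(q)-\theta(q),$$
and the decreasing function
$$h(q)=-\frac{(1-q)\ln(1-q)}{q}=1-\sum_{j\ge1}\frac{q^j}{j(j+1)} .$$
With $z=-n\ln(1-q)$, they satisfy
$$\kappa(q)=h(q)\,\frac{e^z-1}{z},\qquad 1+\tfrac12\ln(1-q)\le h(q)<1-\tfrac q2 .\tag{5}$$

### 3.2 A Series Expansion

The functions $p$, $m$, $w$ and $\rho$ make sense for real $n>1$, and we allow this in the next lemma.

**Lemma 1.** *There are summable constants $c_j>0$, depending on $n$ and $\lambda$, such that for $0<y\le1$*
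$$p(y)=\theta(y/n)-\sum_{j\ge1}c_jy^{j-\lambda},\qquad m(y)=\theta(y/n)-\sum_{j\ge1}\frac{1-\lambda}{j+1-\lambda}\,c_jy^{j-\lambda}.$$
*In particular $w(y)\ge y/n$, and $L(y):=y\,p(y)$ is strictly concave.*

*Proof.* The binomial series gives $A^{-1}(y)=(y/n)\sum_{j\ge0}a_jy^j$, where $a_0=1$ and $a_j/a_{j-1}=(j-1/n)/(j+1)$. These ratios are positive and strictly increasing. Write
$$\Big(\sum_{j\ge0} a_jy^j\Big)^{-1}=1-B(y),\qquad B(y)=\sum_{j\ge1}b_jy^j .$$

Kaluza's argument [Kal28] shows that every $b_j$ is positive. Indeed, $a_k=\sum_{j=1}^kb_ja_{k-j}$ for $k\ge1$. Hence $b_1=a_1>0$ and, by induction,
$$b_{k+1}=\sum_{j=1}^kb_j\Big(a_{k-j}\frac{a_{k+1}}{a_k}-a_{k+1-j}\Big)>0 .$$
Since $b_j\le a_j$ and $\sum_j a_j=n$, the series $B$ converges on $[0,1]$, with $B(1)=1-1/n<1$.

Now
$$p(y)=\theta(y/n)-(y/n)^{-\lambda}\,\frac{1-(1-B(y))^\lambda}{\lambda}.$$
The last fraction equals $B+\frac{1-\lambda}{2!}B^2+\frac{(1-\lambda)(2-\lambda)}{3!}B^3+\cdots$. All its coefficients in $y$ are therefore positive, which proves the first expansion.

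The derivative of $y\,\theta(y/n)$ is $(1-\lambda)\theta(y/n)-1$. Integrating term by term in (2) gives the second expansion; for $\lambda=1$ it is immediate. It shows that $m(y)\le\theta(y/n)$, that is, $w(y)\ge y/n$. Finally, $y\,\theta(y/n)$ is concave, and the functions $y^{j+1-\lambda}$ are convex, strictly so for $j\ge2$. ∎

Differentiation gives $L'(A(q))=-\sigma(q)$. Hence $\sigma$ is strictly increasing, and the optimal price for $G_s$ has quantile $q\in(0,1)$ exactly when $\sigma(q)=s$. For $\lambda<1$, the function $\sigma$ maps $(0,1)$ onto $\mathbb R$.

### 3.3 Reduction to One Parameter

**Lemma 2.** $\mathrm{APX}(n,\lambda)=\sup_{s\ge0}\mathrm{APX}(G_s,n)$.

*Proof.* Since $L$ is concave, so is the increasing function $u\mapsto uL(1/u)=p(1/u)$ on $[1,\infty)$. Its inverse $t\mapsto1/S(t)$ is therefore convex.

Let $F$ be the law of $\psi(T)$, scaled so that $\mathrm{Price}(F,n)=1$. Then $\psi\le1/S$ on $[0,\infty)$. Separating the hypograph of $\psi$ from the epigraph of $1/S$ gives constants $a,b$ with
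$$\psi(t)\le a+bt\le1/S(t)\qquad(t\ge0).$$
Both are nonnegative because $\psi\ge0$.

If $b=0$, then $\psi\le1/S(0)=1$, and the ratio is $1$. Otherwise replace $\psi(t)$ by $a+bt$. By (1), the optimal revenue does not decrease and the pricing revenue stays at most $1$. The new distribution is a scaled copy of $G_{a/b}$. ∎

## 4 The Exact Approximation Ratio

For $\lambda<1$ let $y_0=A\big((1-\lambda)^{1/\lambda}\big)$. This is the probability that the optimal auction for $G_0$ sells the item.

**Theorem 1.** *Let $n\ge2$ and $\lambda\in[0,1)$. There is a unique $s^*\ge0$ with $\mathrm{APX}(n,\lambda)=\mathrm{APX}(G_{s^*},n)$. Exactly one of the following cases holds.*

**(a)** *If $\sigma(q_n)\ge1$, then $s^*=\sigma(q_n)$ and*
$$\mathrm{APX}(n,\lambda)=\frac1{1-(1-q_n)^n}.$$

**(b)** *If $\sigma(w(y_0))\le0$, then $s^*=0$. With $q$ the unique root of $\sigma$,*
$$\mathrm{APX}(n,\lambda)=\frac{y_0\,m(y_0)}{\theta(q)A(q)}.$$

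**(c)** *Otherwise, the equation $\sigma(w(y))=1-(1-\lambda)p(y)$ has a unique solution $y\in(y_0,1)$. The common value of its two sides is $s^*$, and $\mathrm{APX}(n,\lambda)=\rho(y)$.*

*In cases (a) and (c), $\mathrm{APX}(n,\lambda)=\max_{0<y\le1}\rho(y)$. For $\lambda=1$, the formula in (a) holds and is attained at $s=\sigma(q_n)$.*

We first set up the one-dimensional problem for $\lambda<1$. Let $K(y)=y\,m(y)$. The two revenues of $G_s$ are
$$M(s)=\max_y\{sy+K(y)\},\qquad P(s)=\max_x\{sx+L(x)\},$$
and we must maximize $J=M/P$ over $s\ge0$.

By (2), $K'(y)=(1-\lambda)p(y)-1$ is strictly decreasing. So both maximizers are unique, namely
$$y_s=S\Big(\frac{\max\{1-s,0\}}{1-\lambda}\Big),\qquad x_s=A(\sigma^{-1}(s)).$$
At $s=0$ this agrees with the definition of $y_0$. By the envelope theorem, $M$ and $P$ are continuously differentiable, with $M'=y_s$ and $P'=x_s$. Thus
$$(\ln J)'(s)=\frac1{s+m(y_s)}-\frac1{s+p(x_s)},$$
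and consequently
$$J'(s)\ \text{ has the sign of }\ \sigma(w(y_s))-s.\tag{6}$$

**Lemma 3.** *Suppose that $J'(s)=0$ for some $s\ge0$. Then $s$ is the unique global maximizer of $J$, and $J(s)=\rho(y_s)=\max\rho$.*

*Proof.* Put $y=y_s$ and $C=J(s)$. The hypothesis says that $p(x_s)=m(y)$. Hence $C=y/x_s=\rho(y)$. Since $m(y)>p(y)$, we have $x_s<y$, so $C>1$.

For $x\in(0,1]$ define
$$\Delta(x)=K(x)-C\,L(x/C)=x\big(m(x)-p(x/C)\big).$$
Then $\Delta(y)=0$ and $\Delta'(y)=K'(y)+s=\max\{s-1,0\}$. So either $\Delta'(y)=0$, or $y=1$ and $\Delta'(1)>0$.

By Lemma 1, $\Delta(x)=x^{1-\lambda}D(x)$, where
$$D(x)=d_0+\sum_{j\ge1}d_jx^j,\qquad d_j=c_j\Big(C^{\lambda-j}-\frac{1-\lambda}{j+1-\lambda}\Big)\quad(j\ge1),$$
and $d_0=n^\lambda(1-C^\lambda)/\lambda$. For $j\ge1$, the sign of $d_j$ is that of
$$1+\frac j{1-\lambda}-C^{j-\lambda}.$$
As a function of real $j\ge0$, this expression is strictly concave, is nonnegative at $0$, and tends to $-\infty$. Hence there is a real $j_0\ge0$ such that it is positive on $(0,j_0)$ and negative on $(j_0,\infty)$.

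It follows that
$$x^{1-j_0}D'(x)=\sum_{j\ge1}j\,d_j\,x^{j-j_0}$$
is strictly decreasing on $(0,1)$, because each nonzero term is. Also, $D'$ is continuous up to $x=1$, since $C>1$. The conditions at $y$ now force $D'>0$ on $(0,y)$ and $D'<0$ on $(y,1)$. As $D(y)=0$, we conclude that $\Delta(x)<0$ for every $x\ne y$.

The inequality $\Delta(x)\le0$ says that $S(m(x))\ge x/C$, that is, $\rho(x)\le C$. Moreover, for any $s'\ge0$ and $x=y_{s'}$,
$$M(s')=s'x+K(x)\le C\big(s'x/C+L(x/C)\big)\le C\,P(s').$$
Equality requires $x=y$ and $x_{s'}=y/C=x_s$, hence $s'=s$. ∎

*Proof of Theorem 1.* By Lemma 2 it suffices to maximize $J$. For $s\ge1$ we have $y_s=1$. So by (6), $J'(s)$ has the sign of $\sigma(q_n)-s$ in this range, and is negative for large $s$. By Lemma 3, $J'$ has at most one zero.

If $\sigma(q_n)\ge1$, then $s=\sigma(q_n)$ is a zero of $J'$, and Lemma 3 gives (a).

Suppose that $\sigma(w(y_0))\le0$, that is, $J'(0)\le0$. A zero $s_1>0$ of $J'$ would satisfy $J(s_1)>J(0)$. Then $J'$ would be positive somewhere in $(0,s_1)$ and would have a second zero in $[0,s_1)$, which is impossible. Hence $J'<0$ on $(0,\infty)$. This proves (b) and shows that it excludes (a).

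In the remaining case $J'(0)>0>J'(1)$, so the unique zero of $J'$ lies in $(0,1)$. The map $s\mapsto y_s$ is a bijection from $(0,1)$ to $(y_0,1)$, with inverse $y\mapsto1-(1-\lambda)p(y)$. Now (6) and Lemma 3 give (c).

Finally, let $\lambda=1$. Then $q_n=1/n$ and $M(s)=\max\{n,s+\tau_n\}$. On the other hand, $P(s)\ge L(0+)=n$ and $P(s)\ge(s+\tau_n)A(q_n)$. So $J\le1/A(q_n)$, with equality at $s=\sigma(q_n)=1+n(\kappa(q_n)-1)\ge1$. ∎

### 4.1 Dependence on the Number of Bidders

**Lemma 4.** *For fixed $\lambda<1$ and $y\in(0,1]$, the quantity $\rho(y)$ is strictly increasing in real $n>1$. Consequently, $\mathrm{APX}(n,\lambda)<\mathrm{APX}(n+1,\lambda)$ whenever $n+1$ is not in case (b).*

*Proof.* Write $w=w(y)=1-e^{-z/n}$, so that $\rho(y)=y/(1-e^{-z})$. We show that $z$ decreases with $n$.

Let $Z=-\ln(1-V)$ with $V$ uniform on $(0,y)$, and let $Q=1-e^{-Z/n}$. By (2),
$$\theta(w)=(1-\lambda)\,\mathbb E\,\theta(Q)-1,\qquad\text{and hence}\qquad w^{-\lambda}=(1-\lambda)\,\mathbb E\,Q^{-\lambda}.$$
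Apply $n\,\partial/\partial n$ to the first identity. This gives
$$w^{-\lambda}h(w)\Big(1-\frac nz\frac{\partial z}{\partial n}\Big)=(1-\lambda)\,\mathbb E\big[Q^{-\lambda}h(Q)\big]\ge w^{-\lambda}\,\mathbb E\,h(Q).$$
The inequality is Chebyshev's, for two nonincreasing functions of $Q$.

We have $\mathbb EZ=\sum_{j\ge1}y^j/(j(j+1))\le y$. So (5) and the bound $w\ge y/n$ give
$$\mathbb E\,h(Q)\ge1-\frac{\mathbb EZ}{2n}\ge1-\frac w2>h(w).$$
Therefore $\partial z/\partial n<0$.

For the last claim, (4) shows that $\mathrm{APX}(n,\lambda)\le\rho(y_{s^*})$. With the argument held fixed, the right side increases strictly when $n$ is replaced by $n+1$. By Theorem 1, it is then at most $\mathrm{APX}(n+1,\lambda)$. ∎

Set
$$z_n=-n\ln(1-q_n),\qquad \zeta=\zeta(\lambda)=\Gamma(2-\lambda)^{-1/\lambda}.$$
By (3) and Stirling's formula, $z_n\to\zeta$. Lemma 4 with $y=1$ shows that the convergence is strictly decreasing. For $\lambda=1$ this is clear from $q_n=1/n$.

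In case (b) we will use the following consequence of (2):
$$M(0)=\tau_n+\delta_n,\qquad \delta_n=\int_{y_0}^1\big(1-(1-\lambda)p(x)\big)\,dx\in[0,1-y_0].\tag{7}$$
For fixed $\lambda<1$, the term $\delta_n$ is exponentially small in $n$. Also, since $w(y_0)\le q_n$,
$$\sigma(q_n)\le0\quad\text{implies case (b)}.\tag{8}$$

## 5 The Ratio for MHR Distributions

**Theorem 2.** *For MHR distributions,*
$$\mathrm{APX}(2,0)=\frac1{1-(1-e^{-1/2})^2}\approx1.183,\qquad \mathrm{APX}(3,0)=\frac1{1-(1-e^{-5/6})^3}\approx1.221 .$$
*For every $n\ge15$ the exponential distribution is a worst case, and*
$$\mathrm{APX}(n,0)=\frac{H_n-1+\sum_{k>n}(1-1/e)^k/k}{\max_{t\ge0}\,t\,\big(1-(1-e^{-t})^n\big)}=1+\frac{\ln\ln\ln n+\gamma-1+o(1)}{\ln n}.$$

The remaining values, $4\le n\le14$, are given by Theorem 1. Numerically they all fall in case (c).

*Proof.* Here $\sigma(q)=\kappa(q)+\ln q$. Substitution gives $\sigma(q_2)\approx1.27$ and $\sigma(q_3)\approx1.13$, so case (a) applies for $n=2,3$.

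For $n\ge15$ we have $q_n\le q_{15}<0.0985$ and $z_n\le z_{15}<1.555$. By (5),
$$\sigma(q_n)\le2.403\,(1-q_n/2)+\ln q_n .$$
The right side is increasing in $q_n$ on $(0,0.0985]$ and is negative at $0.0985$. By (8) we are in case (b). Integration by parts in (7) gives
$$\delta_n=\int_{1/e}^1\frac{(1-q)^n}{q}\,dq=\sum_{k>n}\frac{(1-1/e)^k}{k},$$
which proves the exact formula.

For the asymptotics, let $\ell_1=\ln n$, $\ell_2=\ln\ell_1$ and $\ell_3=\ln\ell_2$. The numerator is $\ell_1+\gamma-1+o(1)$. A price with quantile $x/n$ earns
$$(\ell_1-\ln x)\big(1-(1-x/n)^n\big).$$
The choice $x=\ell_2+\ell_3$ earns at least $(\ell_1-\ln x)\big(1-1/(\ell_1\ell_2)\big)=\ell_1-\ell_3-o(1)$.

No choice does better when $n$ is large:

- If $x\le1/2$, the revenue is at most $x(\ell_1-\ln x)\le\ell_1/2+1$.
- If $1/2\le x\le\ell_2-2\ell_3$, then $(1-x/n)^n\ge e^{-x}/2\ge\ell_2^2/(2\ell_1)$. The revenue is at most $\ell_1+1-\ell_2^2/2$.
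- If $x\ge\ell_2-2\ell_3$, the price itself is at most $\ell_1-\ell_3+o(1)$.

Hence the denominator is $\ell_1-\ell_3+o(1)$, and the expansion follows. ∎

## 6 The Ratio for λ-Regular Distributions

Let $\chi(\lambda)=\lambda(e^\zeta-1)/\zeta$. This function is strictly increasing, and it equals $1$ at a point $\lambda^*\in(0.49,0.5)$ (Lemma 5 in the appendix). This is the constant $\lambda^*\approx0.494$ of [GPZ21].

Since $\kappa(q_n)\to(e^\zeta-1)/\zeta$ by (5), for $\lambda>0$ we have
$$\sigma(q_n)=\frac{q_n^{-\lambda}(\lambda\kappa(q_n)-1)+1}{\lambda}\longrightarrow\begin{cases}+\infty,&\lambda>\lambda^*,\\-\infty,&\lambda<\lambda^*.\end{cases}\tag{9}$$

For $\alpha\in[0,1]$ put
$$\Pi(\alpha)=\frac{\Gamma(2-\alpha)}{\sup_{x>0}x^{-\alpha}(1-e^{-x})}.$$
For $0<\alpha<1$ the supremum is attained at the positive root $\eta(\alpha)$ of $\alpha(e^x-1)=x$. Moreover, $\Pi(\alpha)$ is the limit of $\mathrm{APX}(F,n)$ for the Pareto distribution with value $q^{-\alpha}$ at quantile $q$ [BH08; GPZ21, Section 5.1]. At the endpoints, $\Pi(0)=\Pi(1)=1$.

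In this notation, the limit $\Lambda(\lambda)=\lim_n\mathrm{APX}(n,\lambda)$ found in [GPZ21] is
$$\Lambda(\lambda)=\begin{cases}\Pi(\lambda),&\lambda\le\lambda^*,\\ 1/(1-e^{-\zeta}),&\lambda\ge\lambda^*.\end{cases}$$

**Theorem 3.** *Let $\lambda^*\le\lambda\le1$. For every $n\ge2$,*
$$\mathrm{APX}(n,\lambda)=\frac1{1-(1-q_n)^n}.$$
*This is strictly increasing in $n$, so $\sup_n\mathrm{APX}(n,\lambda)=\Lambda=1/(1-e^{-\zeta})$. Moreover,*
$$\mathrm{APX}(n,\lambda)=\Lambda-\frac{\Lambda(\Lambda-1)\,\zeta\,(\zeta-1+\lambda)}{2n}+O(n^{-2}).$$

For $\lambda>\lambda^*$ and sufficiently large $n$, the same closed form appears as a lower bound in [GPZ21].

*Proof.* Lemma 6 in the appendix shows that $\sigma(q_n)\ge1$ for all $n\ge2$. By Theorem 1, the ratio is $1/(1-e^{-z_n})$, and $z_n$ decreases strictly to $\zeta$.

Stirling's series in (3) gives $nq_n=\zeta\big(1-\frac{1-\lambda}{2n}\big)+O(n^{-2})$. Hence
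$$z_n=\zeta+\frac{\zeta(\zeta-1+\lambda)}{2n}+O(n^{-2}).$$
The derivative of $1/(1-e^{-z})$ at $z=\zeta$ is $-\Lambda(\Lambda-1)$, which finishes the proof. ∎

**Theorem 4.** *Let $0<\lambda<\lambda^*$ and $\eta=\eta(\lambda)$. Then $\eta>\zeta$, the distribution $G_0$ is a worst case for all large $n$, and*
$$\mathrm{APX}(n,\lambda)=\Lambda(\lambda)\Big(1+\frac{\eta^\lambda-\zeta^\lambda}{n^\lambda}+O(n^{-2\lambda})\Big).$$
*In particular, $\sup_n\mathrm{APX}(n,\lambda)$ is strictly larger than $\Lambda(\lambda)$ and is attained at a finite $n$. For every maximizing $n$, the market size $n+1$ is in case (b).*

*Proof.* The function $\lambda(e^x-1)/x$ is increasing. It equals $\chi(\lambda)<1$ at $x=\zeta$ and $1$ at $x=\eta$, so $\eta>\zeta$. By (8) and (9), case (b) holds for large $n$.

Put $\varepsilon=n^{-\lambda}$. As $\lambda<1/2$, we have $1/n=O(\varepsilon^2)$. By (3) and (7),
$$\lambda\varepsilon M(0)=\Gamma(2-\lambda)-\varepsilon+O(\varepsilon^2)=\Gamma(2-\lambda)\big(1-\varepsilon\zeta^\lambda+O(\varepsilon^2)\big).$$

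The optimal price has quantile $x_n/n$, where $x_n$ is the unique zero of
$$\lambda(x/n)^\lambda\sigma(x/n)=\lambda\kappa(x/n)-1+\varepsilon x^\lambda .$$
Uniformly near $\eta$, this function equals $\lambda(e^x-1)/x-1+O(\varepsilon)$. The main term has a simple zero at $\eta$, so $x_n=\eta+O(\varepsilon)$.

Since $\eta$ is a stationary point of $x^{-\lambda}(1-e^{-x})$, we obtain
$$\lambda\varepsilon P(0)=(x_n^{-\lambda}-\varepsilon)\big(1-e^{-x_n}+O(1/n)\big)=\eta^{-\lambda}(1-e^{-\eta})\big(1-\varepsilon\eta^\lambda+O(\varepsilon^2)\big).$$
Dividing gives the expansion. A convergent sequence that exceeds its limit attains its supremum. The last claim follows from Lemma 4. ∎

### 6.1 Size-Independent Distributions

For $\lambda>\lambda^*$, the worst distribution in Theorem 3 changes with $n$. We now fix the distribution before the market grows.

**Theorem 5.** *For every $\lambda\in[0,1]$,*
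$$\max_{F\in\mathcal D_\lambda}\ \limsup_{n\to\infty}\mathrm{APX}(F,n)=\Lambda(\lambda),\qquad \sup_{F\in\mathcal D_\lambda}\ \liminf_{n\to\infty}\mathrm{APX}(F,n)=\sup_{0\le\alpha\le\lambda}\Pi(\alpha).$$

For regular distributions these two values are $e/(e-1)\approx1.58$ and approximately $1.40$.

*Proof of the first identity.* The upper bound is immediate. It is attained by any $F$ if $\lambda=0$, and by a Pareto distribution if $0<\lambda\le\lambda^*$.

Let $\lambda>\lambda^*$. We join the worst instances for a sparse sequence of market sizes. By (9), $\sigma(q_n)\to\infty$. Starting from $R_0=0$, choose $n_k$ and $R_k$ inductively as follows. Write $s_k=\sigma(q_{n_k})$, $Y_k=T_{n_k-1:n_k}$ and $\mu_k=s_k+\mathbb EY_k$.

- Take $n_k$ so large that $\Pr[Y_k\le R_{k-1}]\le1/k$ and, if $k\ge2$, also $n_k>n_{k-1}$ and $s_k>s_{k-1}$.
- Take $R_k>R_{k-1}+1$ so large that $\mathbb E[(s_k+Y_k)\mathbf 1_{Y_k>R_k}]\le\mu_k/k$.

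Define $\psi(t)=\beta_k(s_k+t)$ on $[R_{k-1},R_k]$, where $\beta_1=1$ and the other $\beta_k$ are chosen to make $\psi$ continuous. Since the $s_k$ increase, the slopes $\beta_k$ are positive and decreasing. Thus $\psi$ is concave, and the law $F$ of $\psi(T)$ belongs to $\mathcal D_\lambda$.

By concavity, $\psi(t)\le\beta_k(s_k+t)$ for all $t\ge0$. Therefore
$$\mathrm{Price}(F,n_k)\le\beta_k\,\mathrm{Price}(G_{s_k},n_k)=\frac{\beta_k\mu_k}{\mathrm{APX}(n_k,\lambda)}.$$

The event $Y_k\le R_{k-1}$ contributes at most $\mu_k/k$ to $\mathbb E(s_k+Y_k)$, because conditioning on it can only lower the mean. So the auction without a reserve earns $\mathbb E\psi(Y_k)\ge(1-2/k)\beta_k\mu_k$. It follows that
$$\mathrm{APX}(F,n_k)\ge(1-2/k)\,\mathrm{APX}(n_k,\lambda)\longrightarrow\Lambda(\lambda).\qquad∎$$

*Proof of the second identity.* Pareto distributions give the lower bound. For the upper bound we adapt the classical construction of Pólya peaks (see [BGT87, Section 2.5]).

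Fix $F\in\mathcal D_\lambda$, let $v(q)=\psi(\theta(q))$, and set
$$\alpha=\limsup_{u\to\infty}\frac{\ln v(e^{-u})}{u},\qquad g(u)=\ln v(e^{-u})-\alpha u .$$
Since $\psi$ is increasing and lies below an affine function, $\alpha\in[0,\lambda]$.

Fix $\varepsilon\in(0,1/2)$ and choose $U_k\to\infty$ with $g(U_k)=o(U_k)$. Let $u_k$ maximize $g(u)-\varepsilon|u-U_k|$ over $u\ge0$. A maximizer exists because this function is upper semicontinuous and tends to $-\infty$.

We have $g(u_k)-\varepsilon|u_k-U_k|\ge g(U_k)=o(U_k)$, and $g$ is bounded above on bounded sets. Hence $u_k\to\infty$. By the triangle inequality, $g(u)\le g(u_k)+\varepsilon|u-u_k|$ for all $u\ge0$. With $r_k=e^{-u_k}$, this reads
$$v(q)\le v(r_k)\,\Phi(q/r_k),\qquad \Phi(t)=\max\{t^{-\alpha-\varepsilon},t^{-\alpha+\varepsilon}\}.\tag{10}$$

Fix $x>0$ and take $n_k=\lceil x/r_k\rceil$ bidders. The price $v(r_k)$ earns at least $v(r_k)(1-e^{-x})$.

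Let $Q_k$ be the second-lowest of the bidders' quantiles. A standard consequence of the Bulow–Klemperer theorem [BK96] is that, for regular $F$, the optimal revenue with $n$ bidders is at most $\frac n{n-1}\mathbb EX_{n-1:n}$. With (10), this gives
$$\mathrm{Myerson}(F,n_k)\le\frac{n_k}{n_k-1}\,v(r_k)\,\mathbb E\,\Phi(Q_k/r_k).$$

The variables $n_kQ_k$ converge in distribution to a variable $Y$ with density $te^{-t}$. For each $a>-2$, their moments of order $a$ converge to $\Gamma(2+a)$, by the beta integral. Since $\alpha+\varepsilon<2$, the variables $\Phi(Q_k/r_k)$ are uniformly integrable. Hence
$$\liminf_n\mathrm{APX}(F,n)\le\frac{\mathbb E\,\Phi(Y/x)}{1-e^{-x}}.$$
As $\varepsilon\to0$, the numerator tends to $x^\alpha\Gamma(2-\alpha)$. Taking the infimum over $x$ gives $\Pi(\alpha)$. ∎

## 7 Conclusion and Future Directions

We have determined the approximation ratio of anonymous pricing for every market size and every degree of regularity, together with its rate of convergence and its size-independent variants.

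For $\lambda\ge\lambda^*$ the supremum over $n$ has a closed form. For $\lambda<\lambda^*$ we only express it as a maximum of the values in Theorem 1, attained at a finite $n$. We have no formula for the maximizing $n$, and we have not proved that $\mathrm{APX}(n,\lambda)$ is unimodal in $n$ in this range. It would also be interesting to find an analogue of Theorem 1 for several identical items.

## Appendix A. Technical Lemmas

**Lemma 5.** *The function $\chi$ is strictly increasing on $(0,1]$, and $\chi(0.49)<1<\chi(0.5)$.*

*Proof.* The Weierstrass product for $\Gamma$ gives
$$\ln\zeta(\lambda)=1-\gamma-\sum_{k\ge2}\sum_{i\ge2}\frac{\lambda^{i-1}}{i\,k^i}.$$
So $\ln\zeta$ is concave and decreasing, and $\zeta\le e^{1-\gamma}<1.53$. Its derivative at $\lambda=1$ is $\Gamma'(1)=-\gamma$. Hence $(\ln\zeta)'\ge-\gamma$ throughout.

The derivative of $\ln((e^x-1)/x)$ with respect to $\ln x$ is $x/(1-e^{-x})-1$. This lies in $(0,1)$ for $0<x\le1.53$. Therefore $(\ln\chi)'\ge1/\lambda-\gamma>0$. Finally, $\chi(0.49)\approx0.993$ and $\chi(0.5)\approx1.010$. ∎

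**Lemma 6.** *If $\lambda^*\le\lambda\le1$ and $n\ge2$, then $\sigma(q_n)\ge1$.*

*Proof.* Write $q=q_n$. The claim is equivalent to
$$\kappa(q)\ge1+(1-\lambda)\frac{1-q^\lambda}{\lambda}=\frac{1-(1-\lambda)q^\lambda}{\lambda}.\tag{11}$$
By Lemma 1, $q\ge1/n$, so $\kappa(q)\ge\kappa(1/n)$.

*Case $n\le4$.* By (3), $1-q^\lambda\le\lambda(H_n-1)$. The right side of (11) is thus at most $1+0.51(H_n-1)$. For $n=2,3,4$ this is at most $1.26$, $1.43$ and $1.56$, respectively. The corresponding values of $\kappa(1/n)$ are $3/2$, $19/12$ and $175/108$, which are larger.

*Case $n\ge5$ and $\lambda\ge5/8$.* The first four terms of the power series of $\kappa$ give
$$\kappa(1/n)\ge1+\frac{n-1}{2n}+\frac{n^2-1}{6n^2}+\frac{(n^2-1)(n+2)}{24n^3}\ge1+\frac25+\frac4{25}+\frac1{24}>\frac85\ge\frac1\lambda .$$
This implies (11).

*Case $n\ge5$ and $\lambda^*\le\lambda<5/8$.* Since $z_n>\zeta$ and $\chi(\lambda)\ge1$, relation (5) gives
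$$\lambda\kappa(q)\ge\chi(\lambda)h(q)\ge1+\tfrac12\ln(1-q).$$
Also $(1-\lambda)q^\lambda\ge\frac38q^{5/8}$. It therefore suffices to show that $-q^{-5/8}\ln(1-q)\le3/4$.

The left side is increasing in $q$. By (3), $q\le e^{1-H_n}\le e^{-77/60}<0.28$, and at $q=0.28$ the left side is less than $0.73$. ∎
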